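\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\check{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Int}{\mathcal{S}(\mathcal{O}_K[1/N])}
\DeclareMathOperator{\gr}{gr}
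\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcm}{lcm}

\title{On the Integral Points of Period Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth projective family $f:X\to S$ over a number field, with quasi-finite period map. The Lang--Vojta conjecture predicts that $S$ has finitely many integral points over each number field. We study this prediction when the monodromy is $\Q$-simple and not of Shimura type. We find an integer $e$, depending only on the family, with the following property. Over any number field, all but finitely many integral points either lie on a positive-dimensional subvariety with smaller monodromy, or generate a field whose Galois group has exponent dividing $e$. No further condition on the Hodge numbers is needed, and Galois representations are not assumed to be semisimple. We deduce that integral points are never Zariski dense in a period image of this kind whose field of moduli, taken up to isogeny, has large exponent.
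\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:X\to S$ be a smooth projective family over a number field $K_0\subset\C$, where $S$ is smooth, quasi-projective and geometrically connected of dimension $d\geq 1$. Choose a degree $i$ and put $\V=R^if^{\mathrm{an}}_*\Q$. Urbanik \cite{Urb21} showed that normalized period images of such families have models over $\Qbar$. They are therefore arithmetic varieties, and one can ask how much of the arithmetic of Shimura varieties they share. The question behind this paper is: if the period map is quasi-finite, does $S$ have only finitely many integral points?

The Lang--Vojta conjecture says that it does. For moduli spaces this is Shafarevich's problem on varieties with good reduction outside a finite set of primes; see \cite{JL17}. Faltings \cite{Fal83} solved it in weight one. His argument moves through an isogeny class using Hecke correspondences, which do not preserve a general period image. Lawrence and Venkatesh \cite{LV20} found a $p$-adic substitute. It gives non-density of integral points over $\Q$ when the monodromy is a full orthogonal or symplectic group and the Hodge numbers satisfy inequalities which force the weight to be large.

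We show that no such inequalities are needed for points whose field of definition is sufficiently complicated. To state the results we need three definitions.

\begin{defn}
The \emph{monodromy algebra} $\g_Y$ of an irreducible subvariety $Y\subset S_\C$ is the Lie algebra of the $\Q$-Zariski closure of the monodromy of $\V$ on the smooth locus of $Y$. We put $\g=\g_{S}$ and $m=\dim\g$. We call $Y$ \emph{generic} if $\g_Y=\g$, and we write $\mathrm{HL}_{\mathrm{pos}}$ for the union of the positive-dimensional subvarieties which are not generic.
\end{defn}

The algebra $\g$ carries a Hodge structure of weight zero at each point. As in \cite{BKU24}, when $\g$ is simple its \emph{level} is the largest $k$ with $\g^{-k,k}\neq0$. Level one is the case of Shimura varieties.

\begin{defn}
The family satisfies (H) if its period map is quasi-finite, $\g$ is simple over $\Q$, and $\g$ has level at least two.
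\end{defn}

\begin{defn}
The \emph{exponent} $\exp(E)$ of a number field $E$ is the exponent of the Galois group of its normal closure over $\Q$.
\end{defn}

Under (H), the set $\mathrm{HL}_{\mathrm{pos}}$ lies in the Hodge locus of positive dimension. The conditions on $\g$ hold, for example, for surfaces with $p_g\geq2$ and full orthogonal monodromy, and for Calabi--Yau threefolds with full symplectic monodromy and any number of moduli. They also allow unitary and exceptional groups.

Fix a separated model $\mathcal S$ of $S$ of finite type over $\mathcal O_{K_0}$. Throughout, $K\subset\C$ is a finite extension of $K_0$ and $N$ is a positive integer.

\begin{thm}\label{main}
Assume (H). There is an integer $e\geq1$ such that the following holds for all $K$ and $N$. If $\Sigma\subset\Int$ is any set of points $s$ with $\exp(K_0(s))\nmid e$, then no irreducible component of the Zariski closure of $\Sigma$ is generic. In particular,
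\[
\{s\in\Int:\ \exp(K_0(s))\nmid e,\ \ s\notin \mathrm{HL}_{\mathrm{pos}}\}
\]
is finite.
\end{thm}

The condition on $s$ holds if $[K_0(s):\Q]$ has a large prime factor, or if the Galois group of $K_0(s)$ is a large symmetric or cyclic group. In level at least three, $\mathrm{HL}_{\mathrm{pos}}$ lies in a proper closed subvariety by \cite{BKU24}, so the finiteness then holds on a dense open set independent of $K$ and $N$.

\begin{cor}\label{primecor}
Assume (H) and $K_0=\Q$. For every number field $K$ of sufficiently large prime degree and every $N$, all but finitely many points of $\Int$ outside $\mathrm{HL}_{\mathrm{pos}}$ are defined over $\Q$.
\end{cor}

The next two results concern \emph{all} integral points over \emph{all} number fields.

\begin{cor}\label{subcor}
Assume (H). Let $Y\subset S_{\Qbar}$ be a generic subvariety whose field of definition $K_0(Y)$ has exponent not dividing $e$. Then $Y\cap\Int$ is not Zariski dense in $Y$, for any $K$ and $N$.
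\end{cor}

Call two Galois conjugates of $S$ \emph{isogenous} if their monodromy algebras are identified along a correspondence dominating both of them. The \emph{isogeny field of moduli} is the subfield $E_S\subset K_0$ such that two embeddings of $K_0$ give conjugates in the same isogeny class exactly when they agree on $E_S$. Section~\ref{isosec} makes this precise.

\begin{thm}\label{moduli}
Assume (H). If $\Int$ is Zariski dense in $S$ for some $K$ and $N$, then $\exp(E_S)$ divides $\lcm(1,2,\dots,m^2)^3$.
\end{thm}

\begin{rem}
These results fall short of the full conjecture. Theorem~\ref{main} says nothing about points of small exponent, which include the $\Q$-points of a family over $\Q$. It also says nothing about points of $\mathrm{HL}_{\mathrm{pos}}$.
\end{rem}

\subsection{Conjugate Points and Local Period Maps}

The strategy comes from \cite{LV20}. The Galois representations of integral fibres have finitely many semisimplifications. Fixing one confines the $p$-adic period of the fibre to an algebraic subvariety $Z$ of a flag variety. If $Z$ has large codimension, the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT19} gives non-density.

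Two things make $Z$ large. First, the fibre can be identified with the fixed model in many ways. Second, the representation might not be semisimple, so its Hodge filtration is known only up to the unipotent radical $U$ of a parabolic subgroup.

In their proof of the Mordell conjecture, Lawrence and Venkatesh meet the first difficulty by building an auxiliary family with long Frobenius orbits. Lawrence and Sawin \cite{LS25} do the same with torsion characters of an abelian variety. No such construction is known for a general period image, so we use the conjugates of the point itself. A single identification, depending on at most $m^2$ parameters, serves all the conjugates in one Frobenius orbit. We must then show that many of these conjugates vary independently, which is the purpose of Section~\ref{isosec}.

\subsection{Codimension from Transversality}

Each conjugate adds up to $d$ dimensions to the source of the period map, so it has to impose more than $d$ conditions. This is where the second difficulty enters, and the following inequality resolves it. Write $\cD$ for the variety of conjugates of the Hodge filtration of $\g_\C$. For $F\in\cD$ and a subspace $\fu\subset\g_\C$, put $\deg_F\fu=\sum_k k\dim\gr^k_F\fu$.

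\begin{prop}\label{orbit}
Assume (H). Let $\fu$ be the nilradical of a parabolic subalgebra of $\g_\C$, possibly zero, and let $U$ be the corresponding unipotent group. If $F\in\cD$ and $\deg_F\fu\geq0$, then
\[
\codim_{\cD}(U\cdot F)\geq d+1 .
\]
\end{prop}

Purity will supply the sign of the degree at a suitable place. The proposition itself combines Ax--Schanuel with Griffiths transversality. It builds on the classical fact that transversality lowers the number of equations for a Hodge locus \cite[\S5.3]{Voi03}, and on the insight of Baldi, Klingler and Ullmo \cite{BKU24} that high level forces intersections to be atypical.

\subsection{Related Work}

For general period images, the known unconditional results bound the number of integral points of bounded height \cite{ELV23,BM24}, and do not give non-density. Our finiteness result for isogenies, Proposition~\ref{isofinite}, is an instance of the geometric Zilber--Pink principle of \cite{BKU24}. We prove it directly, using the algebraicity of the Taylor coefficients of local period maps as in \cite{Urb21}. The motivating question of \cite{Urb21} is about fields of definition of Hodge loci. Progress on such questions has recently been announced (see the problem list in \cite{Rep26}), but we make no use of it.

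\section{Monodromy Theory}

From now on we assume (H). We view $S$ as a scheme over $\Q$ and put $\bS=S\times_\Q\C$. The components of $\bS$ are the conjugates of $S_\C$. A point $s\in S(K)$ and an embedding $\tau:K\to\C$ give a point $s^\tau\in\bS$, and $s^\tau=s^{\tau'}$ exactly when $\tau$ and $\tau'$ agree on $K_0(s)$.

\subsection{Betti Theory}

A \emph{product} will mean a finite product $T=S_1\times\dots\times S_n$ of components of $\bS$. We equip it with the direct sum of the variations on its factors. Each irreducible subvariety $Y\subset T$ then has a monodromy algebra $\g_Y\subset\g_T=\bigoplus_j\g_{S_j}$, and we call $Y$ generic when equality holds. We use the following standard facts.

\begin{itemize}
\item[(M1)] The algebra $\g_Y$ is semisimple. It is an ideal in the Lie algebra of the generic Mumford--Tate group of $Y$, and so defines a subvariation of $\g_T$ on the smooth locus of $Y$ \cite{Del71,And92}.
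\item[(M2)] If $Y'\subset Y$, then $\g_{Y'}\subset\g_Y$ after parallel transport. If $Y'$ is the closure of a projection of $Y$, then $\g_{Y'}$ is the corresponding projection of $\g_Y$.
\item[(M3)] The algebra $\g_Y\otimes\Q_\ell$ is computed by the \'etale fundamental group. Its isomorphism class is unchanged when $Y$ is conjugated by $\Aut(\C)$.
\item[(M4)] Fibres of period maps are algebraic \cite{CDK95}, and the period map is constant on $Y$ exactly when $\g_Y=0$.
\end{itemize}

\begin{lem}\label{ideal}
Let $Y\subset T$ be generic and let $y\in Y$ be very general. For every irreducible subvariety $Y'\subset T$ through $y$, the algebra $\g_{Y'}$ is an ideal of $\g_T$.
\end{lem}

\begin{proof}
By (M1), the Lie algebra of the Mumford--Tate group at $y$ contains $\g_Y=\g_T$. This group lies in the generic Mumford--Tate group of $Y'$, which normalizes $\g_{Y'}$.
\end{proof}

\subsection{Other Realizations}

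Let $\mathcal H$ and $\V_p$ be the relative de Rham and $p$-adic \'etale cohomology of $f$ in degree $i$.

\begin{lem}\label{real}
The local system $\g$ comes from a flat bundle of Lie algebras $\g_\dR\subset\End(\mathcal H)$ on $S$, and from a lisse sheaf of Lie algebras $\g_p\subset\End(\V_p)$ on $S$. For a point $s$ of $S$ over a finite extension of $\Q_p$, the comparison isomorphism identifies $D_\dR(\g_{p,s})$ with $\g_{\dR,s}$.
\end{lem}

\begin{proof}
Let $I_n\subset\V_s^{\otimes n}$ be the space of monodromy invariants. The Zariski closure of the monodromy is reductive and $\V$ is self-dual, so $\g_s$ is the annihilator of all the $I_n$. Choose a smooth projective compactification $\overline X_n$ over $K_0$ of the $n$-th fibre power of $X$ over $S$. The global invariant cycle theorem \cite[4.1.1]{Del71} gives
\[
I_n=\V_s^{\otimes n}\cap\operatorname{im}\bigl(H^{ni}(\overline X_n)\to H^{ni}(X_s^n)\bigr).
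\]
This description makes sense in each realization. The comparison isomorphisms, including the $p$-adic one \cite{Fal89}, respect pullbacks and K\"unneth decompositions. Since $D_\dR$ is an exact tensor functor on de Rham representations, the lemma follows.
\end{proof}

\begin{lem}\label{conj}
Every component $S_1$ of $\bS$ satisfies (H), with the same $d$ and $m$.
\end{lem}

\begin{proof}
The Hodge numbers of $\g_{S_1}$ are the ranks of the graded pieces of $\g_\dR$, so they do not depend on $S_1$. Quasi-finiteness is preserved by (M3) and (M4). Let $L_1$ be the algebra of endomorphisms of the adjoint representation of $\g_{S_1}$. It is a finite \'etale $\Q$-algebra, and it is a field exactly when $\g_{S_1}$ is simple. By (M3), $L_1\otimes\Q_\ell$ is independent of $S_1$ for every $\ell$. By Chebotarev's theorem, so is the permutation character of the Galois action on $\operatorname{Hom}(L_1,\Qbar)$. This character determines the number of orbits.
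\end{proof}

\subsection{Functional Transcendence}

Fix a product $T$ and a point $t\in T$. Let $G$ be the adjoint group of $\g_{T,\C}$. The Hodge decomposition at $t$ is a grading of Lie algebras, so it comes from a cocharacter of $G$. Let $\cD_T$ be the $G$-orbit of the Hodge filtration. It is the product of the flag varieties of the factors. Parallel transport to $t$ defines a \emph{local period map} $\psi$ from a neighbourhood of $t$ to $\cD_T$. Its fibres are discrete by (M4) and Lemma~\ref{conj}.

Applied to the variation $\g_T$ on the smooth locus of $Y$, the main theorem of \cite{BT19} gives the following.

\begin{thm}[Bakker--Tsimerman]\label{AS}
Let $Y\subset T$ be generic and smooth at $t$, and let $Z\subset\cD_T$ be a closed algebraic subset. Let $B$ be an irreducible analytic germ at $t$ contained in $Y\cap\psi^{-1}(Z)$. If $\codim_YB<\codim_{\cD_T}Z$, then the Zariski closure of $B$ is not generic. In particular it is not $Y$.
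\end{thm}

We also need a $p$-adic consequence, modelled on \cite[\S9]{LV20}. Fix an isomorphism $\Qbar_p\simeq\C$. Let $\Omega$ be a closed polydisc around $t$ in the rigid space $T_{\C_p}$, on which parallel transport converges. Transporting the Hodge filtration to $t$ gives a rigid analytic map $\Psi$ on $\Omega$. It has the same Taylor series as $\psi$, so it takes values in $\cD_T$.

\begin{lem}\label{padicAS}
Let $Y\subset T$ be generic, and let $Z\subset\cD_T$ be closed of codimension at least $\dim Y$. Then the points $y\in Y(\Qbar_p)\cap\Omega$ with $\Psi(y)\in Z$ are not Zariski dense in $Y$.
\end{lem}

\begin{proof}
The affinoid $\mathcal X=Y\cap\Psi^{-1}(Z)$ has finitely many irreducible components. It is enough to treat a component $\mathcal X_0$ which contains a smooth point $y\in Y(\Qbar_p)$.

Let $\psi_y$ be the complex local period map based at $y$. Its Taylor series depends only on the algebraic connection and filtration. The Taylor series of $\Psi$ at $y$ is that of $\psi_y$, followed by the $p$-adic transport from $y$ to $t$. This transport is an isomorphism of Lie algebras, and it identifies the two flag varieties. Hence the formal completion of $\mathcal X$ at $y$ is a base change of that of $Y\cap\psi_y^{-1}(Z')$, for some $Z'$ of the same codimension as $Z$.

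A component of this complex germ is either a point or satisfies the hypothesis of Theorem~\ref{AS}. Since $\dim Y\geq1$, some hypersurface not containing $Y$ therefore contains the germ. A power of its equation vanishes in the completed local ring of $\mathcal X$ at $y$. So the hypersurface contains a neighbourhood of $y$ in $\mathcal X_0$, and hence all of $\mathcal X_0$.
\end{proof}

\section{Orbits of Unipotent Radicals}

In this section we prove Proposition~\ref{orbit}. By Lemma~\ref{conj}, it then holds on every component of $\bS$. A \emph{Hodge grading} is a grading $\g_\C=\bigoplus_k\g^k$ given by a cocharacter of $G$, such that the filtration $F^k=\g^{\geq k}$ belongs to $\cD$. Any two Hodge gradings are conjugate under $G$.

\begin{prop}\label{star}
Fix a Hodge grading, and let $\fr\subset\g^{<0}$ be a graded subalgebra which does not contain $\g^{\leq-2}$. Then $\dim\g^{-1}/\fr^{-1}\geq d$.
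\end{prop}

\begin{proof}
Choose a very general point $t\in S(\C)$. By Lemma~\ref{ideal} and (H), every positive-dimensional subvariety through $t$ is generic. After conjugating, we may assume that the grading splits the Hodge filtration $F$ at $t$.

Let $\fq$ be a graded complement to $\fr$ in $\g^{<0}$. Near $t$ we can write $\psi=n\cdot F$ with $n=\rho\exp(x)$. Here $\rho$ and $x$ are holomorphic maps to $\exp(\fr)$ and $\fq$, with $\rho(t)=1$ and $x(t)=0$. Griffiths transversality says that $n^{-1}dn$ takes values in $\g^{-1}$.

Write $x=x_1+x_2+\cdots$ with $x_k\in\fq^{-k}$. Let $B$ be an irreducible component of the germ $\{x_1=0\}$ at $t$, so that $\codim B\leq\dim\fq^{-1}$. We claim that $x$ vanishes on $B$. Suppose that $k\geq2$ and that $x_1,\dots,x_{k-1}$ vanish on $B$. On the smooth locus of $B$ we then have
\[
n^{-1}dn\equiv\rho^{-1}d\rho+dx_k \pmod{\g^{<-k}} .
\]
The $\fq^{-k}$-component of the left side is zero, and that of the right side is $dx_k$. Thus $x_k$ is constant on $B$, and so vanishes. This proves the claim.

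It follows that $\psi(B)$ lies in the closure $Z$ of $\exp(\fr)\cdot F$. By hypothesis,
\[
\codim Z=\dim\fq>\dim\fq^{-1}\geq\codim B .
\]
Theorem~\ref{AS} shows that the Zariski closure of $B$ is not generic. By the choice of $t$ it is a point, and so $d=\codim B\leq\dim\fq^{-1}$.
\end{proof}

\begin{cor}\label{half}
We have $\g^{-2}\neq0$ and $\dim\g^{-1}\geq2d$. In particular $\dim\cD>2d$.
\end{cor}

\begin{proof}
If $\g^{-2}=0$, then $\fr=\g^{-1}$ is a subalgebra. It does not contain $\g^{\leq-2}$, since the level is at least two, and Proposition~\ref{star} gives the contradiction $d\leq0$.

So there is a nonzero linear form $\xi$ on $\g^{-2}$. The alternating form $\xi([\cdot,\cdot])$ on $\g^{-1}$ has an isotropic subspace $\mathfrak c$ of codimension at most $\frac12\dim\g^{-1}$. Apply Proposition~\ref{star} to $\fr=\mathfrak c\oplus\ker\xi\oplus\g^{\leq-3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{orbit}]
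Any two parabolic subgroups share a maximal torus. We can therefore split $F$ by a Hodge grading for which $\fu$ is graded. Put $c_k=\dim\g^{-k}/\fu^{-k}$. The orbit $U\cdot F$ has codimension $\sum_{k\geq1}c_k$.

Suppose first that $c_k>0$ for some $k\geq2$. Proposition~\ref{star}, applied to $\fu^{<0}$, gives $c_1\geq d$, and we are done.

Otherwise $\fu\supset\g^{\leq-2}$. The Killing form vanishes on $\fu$ and pairs $\g^k$ perfectly with $\g^{-k}$. Hence $\fu^k=0$ for $k\geq2$, and $\dim\fu^1\leq c_1$. By Corollary~\ref{half},
\[
0\leq\deg_F\fu\leq c_1-(\dim\g^{-1}-c_1)-2\dim\g^{-2}\leq2c_1-2d-2 .
\]
So $c_1\geq d+1$.
\end{proof}

We now explain how these orbits will arise. Given the nilradical $\fu$ of a parabolic subalgebra, let $W^1=\fu\supset W^2\supset\cdots$ be its lower central series. For $j\geq0$ put $W^{-j}=(W^{j+1})^\perp$, using the Killing form. We call $W$ the \emph{parabolic filtration} attached to $\fu$. Its jumps lie in $[-m,m]$, and it is split by a cocharacter of $G$. The group $U$ acts trivially on $\gr_W$ and transitively on the splitting cocharacters.

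\begin{lem}\label{oneorbit}
Two filtrations $F,F'\in\cD$ which induce the same filtration on $\gr_W\g_\C$ lie in the same $U$-orbit.
\end{lem}

\begin{proof}
Using a common maximal torus again, each of $F$ and $F'$ is preserved by some cocharacter splitting $W$. After moving $F'$ by $U$, we may assume that the same cocharacter preserves both. It identifies $\g_\C$ with $\gr_W\g_\C$, and identifies each filtration with the one it induces.
\end{proof}

\section{Properties of Isogenies}\label{isosec}

\begin{defn}
Let $S_1$ and $S_2$ be components of $\bS$. An \emph{isogeny} is an irreducible closed subvariety $R\subset S_1\times S_2$ for which $\g_R$ is the graph of an isomorphism $\g_{S_1}\to\g_{S_2}$. We write $\mathcal R\subset\bS\times\bS$ for the union of all isogenies.
\end{defn}

An isogeny has positive dimension, but it need not dominate either factor. If both projections of an irreducible closed subvariety $R$ have generic closure, then $R$ is either generic or an isogeny, by (M2) and Goursat's lemma. The relation $\mathcal R$ is reflexive and symmetric. It is stable under $\Aut(\C)$ by (M3).

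\begin{prop}\label{isofinite}
There are finitely many maximal isogenies. Moreover, there is an integer $\delta_0$ such that each fibre of either projection $\mathcal R\to\bS$ has at most $\delta_0$ points.
\end{prop}

\begin{proof}
Fix $T=S_1\times S_2$. Let $\mathcal I$ be the algebraic variety of triples $q=(s_1,s_2,\alpha)$, where $\alpha:\g_{\dR,s_1}\to\g_{\dR,s_2}$ is an isomorphism of filtered Lie algebras. Let $\psi_1$ and $\psi_2$ be the local period maps based at $s_1$ and $s_2$. Let $B_q\subset T$ be the germ at $(s_1,s_2)$ defined by $\psi_2=\alpha\psi_1$, and put
\[
Q=\{q\in\mathcal I:\dim B_q\geq1\}.
\]
By Nakayama's lemma, $q\in Q$ exactly when $\dim_\C\mathcal O_{B_q}/\mathfrak m^r\geq r$ for all $r$. In \'etale coordinates and algebraic frames, the Taylor coefficients of parallel transport are regular functions of the base point. Each of these inequalities is therefore an upper bound on the rank of a matrix of regular functions. Hence $Q$ is Zariski closed.

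Let $R\subset T$ be an isogeny. By (M1), over the smooth locus of $R$ the algebra $\g_R$ is the graph of a flat filtered isomorphism. This gives a holomorphic lift of that locus to $Q$, which lands in one irreducible component $Q'$. Let $R'\supset R$ be the closure of the image of $Q'$ in $T$. As $Q$ has finitely many components, the first assertion follows once we show that $R'$ is an isogeny.

If it is not, then $R'$ is generic. Choose $q\in Q'$ over a very general point of $R'$. Let $B$ be a positive-dimensional component of $B_q$, and let $Y$ be its Zariski closure. The graph of $\alpha$ in $\cD_T$ has codimension greater than $2d=\dim T$, by Corollary~\ref{half}. So $\g_Y\neq\g_T$ by Theorem~\ref{AS}. By Lemma~\ref{ideal}, $\g_Y$ is an ideal, and so it projects to zero in one of the two simple factors. Then one of $\psi_1,\psi_2$ is constant on $B$. Since $\psi_2=\alpha\psi_1$ on $B$, both are. This contradicts the discreteness of the fibres of local period maps.

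For the second assertion, let $Y$ be an irreducible subvariety of a fibre of an isogeny $R\to S_1$. Then $\g_Y$ lies in the graph of an isomorphism and has zero first projection. So $\g_Y=0$ and $Y$ is a point. Thus $\mathcal R\to\bS$ is a quasi-finite morphism of varieties, and its fibres have bounded size.
\end{proof}

The isogenies of dimension $d$ generate an equivalence relation on the components of $\bS$, that is, on $\operatorname{Hom}(K_0,\C)$. This relation is Galois invariant. It is therefore the relation of agreeing on a unique subfield $E_S\subset K_0$, which is the field in Theorem~\ref{moduli}.

\begin{lem}\label{indep}
Let $Y\subset S_1\times\dots\times S_n$ be irreducible. Suppose that its projection to each factor has generic closure, and that none of its projections to a pair of factors lies in $\mathcal R$. Then $Y$ is generic.
\end{lem}

\begin{proof}
The algebra $\g_Y$ surjects onto each pair of factors of $\g_T$. A subalgebra of a product of simple Lie algebras with this property is the whole product, by Ribet's lemma \cite{Rib76}.
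\end{proof}

\section{Interlude on Permutation Groups}

We will need a place which has large residue degree and at which a certain Hodge--Tate weight has the right sign. Complex conjugation reverses that sign, so we look for two long Frobenius orbits at once.

\begin{notn}
For an integer $C\geq1$, put $e(C)=\lcm(1,2,\dots,C)^3$.
\end{notn}

Let $E$ be a number field. The Galois group $\Gamma$ of its normal closure acts faithfully and transitively on $\operatorname{Hom}(E,\Qbar)$. Let $\Gamma^+$ be the normal subgroup generated by all products of two complex conjugations, and call its orbits \emph{blocks}. All complex conjugations induce the same involution $\beta\mapsto\overline\beta$ on the set of blocks, and this involution commutes with $\Gamma$.

\begin{lem}\label{perm}
Suppose that $\exp(E)\nmid e(C)$. Then there are $\sigma\in\Gamma$ and a block $\beta$ such that each of $\beta$ and $\overline\beta$ contains an embedding whose $\sigma$-orbit has more than $C$ elements. Every conjugate of $\sigma$ has the same property, for a suitable block.
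\end{lem}

\begin{proof}
Put $k=\lcm(1,\dots,C)$. It suffices to find $\sigma$ such that $\sigma^k$ moves a point of $\beta$ and a point of $\overline\beta$. If some $k$-th power moves a block $\beta$, it also moves $\overline\beta$, and we are done. So assume that every $k$-th power preserves every block.

Choose $\gamma$ with $\gamma^{k^3}\neq1$ and put $a=\gamma^k$. Then $a^{k^2}$ is nontrivial on some block $\beta$. By transitivity, $a$ has a conjugate $a'$ such that $(a')^{k^2}$ is nontrivial on $\overline\beta$. If $a^k$ is nontrivial on $\overline\beta$, take $\sigma=a$. If $(a')^k$ is nontrivial on $\beta$, take $\sigma=a'$. In the remaining case take $\sigma=a^k(a')^k$, which acts as $a^k$ on $\beta$ and as $(a')^k$ on $\overline\beta$.

The last assertion holds because the involution commutes with $\Gamma$.
\end{proof}

\section{Galois Representations of Fibres}

Enlarging $N$ only strengthens the statements to be proved. We may thus assume that $\mathcal S$ is smooth away from $N$, and that $f$ extends there to a smooth projective family with locally free de Rham cohomology. Let $p\nmid 2N$ be a prime, and fix an isomorphism $\Qbar_p\simeq\C$.

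For $s\in\Int$, the group $G_K=\operatorname{Gal}(\Qbar/K)$ acts on the Lie algebra $\g_{p,s}\subset\End(\V_{p,s})$. This representation is unramified outside $Np$, pure of weight zero, and crystalline above $p$.

\begin{lem}\label{finitegr}
Each $\g_{p,s}$ has a $G_K$-stable parabolic filtration $W_s$, such that the graded representations $\gr_{W_s}\g_{p,s}$ fall into finitely many isomorphism classes as $s$ varies in $\Int$.
\end{lem}

\begin{proof}
Let $M$ be the Zariski closure of the image of $G_K$ in $\Aut(\g_{p,s})$, and let $M_u$ be its unipotent radical. By Borel and Tits \cite[\S3]{BoT71}, there is a parabolic subgroup over $\Q_p$ whose unipotent radical contains $M_u$, and which is stable under all automorphisms normalizing $M_u$. Let $W_s$ be its filtration. Then $W_s$ is $G_K$-stable and $M_u$ acts trivially on $\gr_{W_s}$, so this representation is semisimple.

By Faltings' lemma \cite{Fal83}, \cite[Lemma~2.3]{LV20}, there are finitely many semisimple $\Q_p$-representations of $G_K$ of given dimension which are unramified outside $Np$ and pure of weight $i$, with integral Frobenius polynomials. So only finitely many irreducible representations occur in the $\End(\V_{p,s})$. As the dimension and the jumps of $W_s$ are bounded, the lemma follows.
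\end{proof}

Fix one of these graded representations $A=\bigoplus_jA^j$. An embedding $\tau:K\to\Qbar_p$ determines a place $v$ above $p$. We define $b(\tau)$ to be the degree of the Hodge filtration on $D_\dR(A^{\geq1}|_{G_{K_v}})$. It depends only on $v$.

\begin{lem}\label{sign}
Let $E\subset K$ be a subfield. For an embedding $\epsilon$ of $E$, let $b_E(\epsilon)$ be the sum of $b(\tau)$ over all $\tau$ extending $\epsilon$. Then $b_E$ is constant on each block, and takes opposite values on $\beta$ and $\overline\beta$.
\end{lem}

\begin{proof}
The character $\det A^{\geq1}$ is Hodge--Tate above $p$. It therefore comes from an algebraic Hecke character, whose infinity type is $b$ up to sign \cite[Ch.~III]{Ser68}. Since it is pure of weight zero, $b(c\tau)=-b(\tau)$ for every $\tau$ and every complex conjugation $c$. Summing gives $b_E(c\epsilon)=-b_E(\epsilon)$, which implies both assertions.
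\end{proof}

\section{Main Results}

\subsection{The Case of Many Unrelated Conjugates}

Both theorems will follow from one statement.

\begin{prop}\label{core}
Let $\Sigma\subset\Int$ be Zariski dense in a generic subvariety $Y_0\subset S_\C$. Let $E\subset K$ be a subfield and let $\delta\geq1$ be an integer. Suppose that for every $s\in\Sigma$ and every $\tau:K\to\C$, the set
\[
\{\tau'|_E:\ \tau':K\to\C,\ \ (s^\tau,s^{\tau'})\in\mathcal R\}
\]
has at most $\delta$ elements. Then $\exp(E)$ divides $e(\delta m^2)$.
\end{prop}

\begin{proof}
Put $C=\delta m^2$, and suppose that $\exp(E)\nmid e(C)$. Call a subset of $\Sigma$ \emph{large} if it is dense in $Y_0$. Any finite partition of a large set has a large part. We will replace $\Sigma$ by a large subset several times.

\medskip\noindent\emph{Step 1: the place.}
By Chebotarev's theorem, there is a prime $p\nmid2N$, unramified in $K$, whose Frobenius class in $\Gamma$ is the class given by Lemma~\ref{perm}. Identify $\Qbar_p$ with $\C$, and let $\sigma\in\operatorname{Gal}(\Qbar_p/\Q_p)$ be a Frobenius element. By Lemma~\ref{finitegr}, we may assume that $\gr_{W_s}\g_{p,s}$ is isomorphic to a fixed $A$ for all $s\in\Sigma$.

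By Lemmas~\ref{perm} and~\ref{sign}, there is an embedding $\epsilon$ of $E$ with $b_E(\epsilon)\geq0$ whose $\sigma$-orbit has more than $C$ elements. Choose $\tau$ extending $\epsilon$ with $b(\tau)\geq0$. Let $v$ be the corresponding place, and put $\tau_j=\sigma^j\tau$. All the $\tau_j$ induce $v$, and $\tau_0,\dots,\tau_C$ have distinct restrictions to $E$. We may assume that all points of $\Sigma$ are congruent modulo $v$ to one point $s_0$.

\medskip\noindent\emph{Step 2: a generic variety of conjugates.}
For $s\in\Sigma$, each of $s^{\tau_0},\dots,s^{\tau_C}$ is related by $\mathcal R$ to at most $\delta$ members of this list, counting itself. Choosing greedily, we find a set $J\subset\{0,\dots,C\}$ of $m^2$ indices whose points are pairwise unrelated. We may assume that $J$ does not depend on $s$. The points
\[
y(s)=(s^{\tau_j})_{j\in J}
\]
then lie in one product $T=\prod_{j\in J}S_j$.

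Among the large subsets, choose $\Sigma$ so that the Zariski closure $Y\subset T$ of the points $y(s)$ is minimal. Then $Y$ is irreducible. The closure of its projection to $S_j$ is a conjugate of $Y_0$, and is generic by (M3). So $Y$ is generic by Lemma~\ref{indep}. Note that $\dim Y\leq m^2d$.

\medskip\noindent\emph{Step 3: the crystalline constraint.}
Put $\fd=\g_{\dR,s_0}\otimes_KK_v$. Since $p>2$ and $K_v$ is unramified, parallel transport converges on the closed polydisc of radius $|p|$ around $s_0$, and this polydisc contains $\Sigma$. Parallel transport commutes with crystalline Frobenius; see \cite{BO83} and \cite[\S3]{LV20}. By Lemma~\ref{real} and the crystalline comparison theorem \cite{Fal89}, we obtain isomorphisms of Lie algebras
\[
D_\cris(\g_{p,s})\simeq\fd\qquad(s\in\Sigma).
\]
Under these, Frobenius becomes a semilinear automorphism $\phi$ of $\fd$ which is independent of $s$. The Hodge filtration becomes the transported filtration $F(s)$.

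The filtration $W_s$ gives a $\phi$-stable filtration $W(s)$ on $\fd$. It is parabolic, as one sees after extending scalars to $B_\dR$. An isomorphism $\gr_{W_s}\g_{p,s}\simeq A$ gives a graded linear isomorphism
\[
\iota_s:\gr_{W(s)}\fd\longrightarrow D_\cris(A)
\]
which respects Frobenius and the Hodge filtrations.

Let $\fd_j$ and $A_j$ be the base changes of $\fd$ and $D_\cris(A)$ along $\tau_j:K_v\to\C$. The $j$-th power of Frobenius induces a $\C$-linear isomorphism of Lie algebras $\fd_j\simeq\fd_0$, and a graded $\C$-linear isomorphism $A_j\simeq A_0$. We use these as identifications. Then $\cD_{S_j}$ is a variety of filtrations on $\fd_0$, and $F(s)$ gives a point $F_j(s)\in\cD_{S_j}$. Likewise, the Hodge filtration of $D_\cris(A)$ gives filtrations $F^A_j$ on $A_0$, and these do not depend on $s$.

Both $W(s)$ and $\iota_s$ are compatible with Frobenius. Their base changes along the different $\tau_j$ therefore become a single parabolic filtration on $\fd_0$ and a single isomorphism $\gr\fd_0\to A_0$. This one isomorphism carries the filtration induced by $F_j(s)$ to $F^A_j$, for every $j$.

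\medskip\noindent\emph{Step 4: the dimension count.}
Let $\mathcal P$ be the constructible set of linear isomorphisms $\iota:\fd_0\to A_0$ for which $W_\iota=\iota^{-1}(A_0^{\geq\bullet})$ is a parabolic filtration. Then $\dim\mathcal P\leq m^2$. For $\iota\in\mathcal P$ and $j\in J$, let $Z_{\iota,j}$ be the set of $F\in\cD_{S_j}$ such that $\gr(\iota)$ carries the filtration induced by $F$ on $\gr_{W_\iota}\fd_0$ to $F^A_j$.

By Lemma~\ref{oneorbit}, $Z_{\iota,j}$ lies in one orbit of the unipotent group with Lie algebra $\fu=W^1_\iota$. Every $F\in Z_{\iota,j}$ satisfies $\deg_F\fu=b(\tau)\geq0$. So $Z_{\iota,j}$ has codimension at least $d+1$, by Proposition~\ref{orbit}.

Let $Z\subset\cD_T$ be the closure of the union of the sets $\prod_{j\in J}Z_{\iota,j}$ for $\iota\in\mathcal P$. These sets are the fibres of a constructible subset of $\mathcal P\times\cD_T$. Hence
\[
\codim Z\geq m^2(d+1)-m^2=m^2d\geq\dim Y .
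\]
Let $\Psi$ be the $p$-adic period map of $T$ based at $y(s_0)$. For $s\in\Sigma$, lift the graded isomorphism of Step 3 to an element of $\mathcal P$. This shows that $\Psi(y(s))=(F_j(s))_{j\in J}$ lies in $Z$. By Lemma~\ref{padicAS}, the points $y(s)$ are not Zariski dense in $Y$. This contradicts the definition of $Y$.
\end{proof}

\subsection{Fields of Definition of Points}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $e=e(\delta_0m^2)$, with $\delta_0$ as in Proposition~\ref{isofinite}. Suppose that the closure of $\Sigma$ has a generic component $Y_0$. Since $K$ has finitely many subfields, we may shrink $\Sigma$ to a dense subset of $Y_0$ on which $E=K_0(s)$ is constant. The point $s^{\tau'}$ determines $\tau'|_E$, so Proposition~\ref{core} applies with $\delta=\delta_0$. It gives $\exp(E)\mid e$, a contradiction.

Every component of the closure is therefore a point or lies in $\mathrm{HL}_{\mathrm{pos}}$. This gives the finiteness.
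\end{proof}

\begin{proof}[Proof of Corollaries~\ref{primecor} and~\ref{subcor}]
If $K$ has prime degree $\ell\nmid e$, then each $s\in S(K)\setminus S(\Q)$ generates $K$, and $\ell$ divides $\exp(K)$. This proves the first corollary.

For the second, let $s$ be an algebraic point of $Y$ which lies on no other $K_0$-conjugate of $Y$. Any automorphism over $K_0$ which fixes $s$ preserves $Y$. Hence $K_0(Y)\subset K_0(s)$, and so $\exp(K_0(s))\nmid e$. By Theorem~\ref{main}, the integral points of this kind are not dense in $Y$. The remaining points lie in a proper closed subset of $Y$.
\end{proof}

\subsection{Fields of Moduli of Period Images}

\begin{proof}[Proof of Theorem~\ref{moduli}]
Let $\bS'\subset\bS$ be the closure of the union of the projections of the maximal isogenies of dimension less than $d$. By Proposition~\ref{isofinite}, it has dimension less than $d$, and it is stable under $\Aut(\C)$. So the set $\Sigma$ of integral points outside $\bS'$ is still dense in $S$, and no conjugate of a point of $\Sigma$ lies in $\bS'$.

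If $s\in\Sigma$ and $(s^\tau,s^{\tau'})\in\mathcal R$, this pair must lie on an isogeny of dimension $d$. Then $\tau$ and $\tau'$ agree on $E_S$. We conclude by applying Proposition~\ref{core} with $Y_0=S_\C$, $E=E_S$ and $\delta=1$.
\end{proof}

\begin{thebibliography}{BKU24}

\bibitem[And92]{And92} Y.~Andr\'e. Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part. \emph{Compositio Math.} 82 (1992).

\bibitem[BKU24]{BKU24} G.~Baldi, B.~Klingler and E.~Ullmo. On the distribution of the Hodge locus. \emph{Invent. Math.} 235 (2024).

\bibitem[BM24]{BM24} Y.~Brunebarbe and M.~Maculan. Counting integral points of bounded height on varieties with large fundamental group. \emph{J. Reine Angew. Math.} (2024).

\bibitem[BO83]{BO83} P.~Berthelot and A.~Ogus. $F$-isocrystals and de Rham cohomology~I. \emph{Invent. Math.} 72 (1983).

\bibitem[BoT71]{BoT71} A.~Borel and J.~Tits. \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs~I. \emph{Invent. Math.} 12 (1971).

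\bibitem[BT19]{BT19} B.~Bakker and J.~Tsimerman. The Ax--Schanuel conjecture for variations of Hodge structures. \emph{Invent. Math.} 217 (2019).

\bibitem[CDK95]{CDK95} E.~Cattani, P.~Deligne and A.~Kaplan. On the locus of Hodge classes. \emph{J. Amer. Math. Soc.} 8 (1995).

\bibitem[Del71]{Del71} P.~Deligne. Th\'eorie de Hodge~II. \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem[ELV23]{ELV23} J.~Ellenberg, B.~Lawrence and A.~Venkatesh. Sparsity of integral points on moduli spaces of varieties. \emph{Int. Math. Res. Not.} (2023).

\bibitem[Fal83]{Fal83} G.~Faltings. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. \emph{Invent. Math.} 73 (1983).

\bibitem[Fal89]{Fal89} G.~Faltings. Crystalline cohomology and $p$-adic Galois-representations. In \emph{Algebraic Analysis, Geometry, and Number Theory}, Johns Hopkins Univ. Press, 1989.

\bibitem[JL17]{JL17} A.~Javanpeykar and D.~Loughran. Complete intersections: moduli, Torelli, and good reduction. \emph{Math. Ann.} 368 (2017).

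\bibitem[LS25]{LS25} B.~Lawrence and W.~Sawin. The Shafarevich conjecture for hypersurfaces in abelian varieties. \emph{Ann. of Math.} (2025).

\bibitem[LV20]{LV20} B.~Lawrence and A.~Venkatesh. Diophantine problems and $p$-adic period mappings. \emph{Invent. Math.} 221 (2020).

\bibitem[Rep26]{Rep26} \emph{Report on the first Jane Street Math+AI Workshop}. arXiv:2612.50916.

\bibitem[Rib76]{Rib76} K.~Ribet. Galois action on division points of abelian varieties with real multiplications. \emph{Amer. J. Math.} 98 (1976).

\bibitem[Ser68]{Ser68} J.-P.~Serre. \emph{Abelian $\ell$-adic Representations and Elliptic Curves}. Benjamin, 1968.

\bibitem[Urb21]{Urb21} D.~Urbanik. On the transcendence of period images. arXiv preprint, 2021.

\bibitem[Voi03]{Voi03} C.~Voisin. \emph{Hodge Theory and Complex Algebraic Geometry~II}. Cambridge Univ. Press, 2003.

\end{thebibliography}
\end{document}
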